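\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\JJ}{{\mathbb J}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Om}{\Omega}
\newcommand{\Omu}{\underline{\Omega}}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\RHom}{{\mathbf R}{\rm Hom}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
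\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\newcommand{\ms}{\par\medskip}
\begin{document}
\title{Higher Du Bois singularities in a single degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a reduced complex local complete intersection of dimension $n$, and $p\le n$. We prove that $X$ is $p$-Du Bois as soon as $\Omega_X^p$ and $\underline{\Omega}_X^p$ are isomorphic in the one degree $p$. Musta\c t\u a and Witaszek obtained this for hypersurfaces, using the canonical morphism and a bound on the singular locus. We then remove K\"ahler forms from the criterion. For isolated complete intersection singularities, and for weighted homogeneous hypersurfaces with any singular locus, $\underline{\Omega}_X^p$ is a perfect complex if and only if $X$ is $p$-Du Bois or $(n-p)$-rational. In particular such an $X$ is smooth if its middle Du Bois complex is perfect. The proofs combine a trace argument for perfect complexes, the $V$-filtration, and deformations to an ordinary double point.
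\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Let $X$ be a reduced local complete intersection of pure dimension $n\ge1$ and codimension $r\ge 1$ in a smooth complex algebraic variety $Y$. Write $\Omu_X^p\in D^b_{\rm coh}(\OO_X)$ for the shifted graded pieces of its Du~Bois complex \cite{DB}. Following Jung, Kim, Saito and Yoon \cite{JKSY}, one calls $X$ {\it $p$-Du~Bois} if the canonical morphisms $\Om_X^q\to\Omu_X^q$ are isomorphisms for all $q\in[0,p]$. For the companion notion of {\it $p$-rational} singularities, see \cite{FL}, \cite{CDM}.

Let $\alt_X$ be the minimal exponent of $X\subset Y$, see \cite{CDMO}. The number
$$\beta_X:=\alt_X-r$$
does not depend on $Y$. We denote its local version by $\beta_{X,x}$. It is infinite at smooth points, and by \cite[Rem.\,4.21]{CDMO}
$$\beta_{X,x}\le(n-1)/2\quad\hbox{if}\quad x\in\Sing X,\leqno(1)$$
with equality at an ordinary double point. The local cohomology sheaf $\Hc_X:=\Hc^r_X(\OO_Y)$ carries the Hodge and weight filtrations $F,W$, and the pole order filtration $E_k:=\{u\mid I_X^{k+1}u=0\}\supset F_k\Hc_X$. For $p\ge0$ it is known that
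$$\hbox{$X$ is $p$-Du~Bois}\iff\beta_X\ge p\iff F_p\Hc_X=E_p,\leqno(2)$$
$$\hbox{$X$ is $p$-rational}\iff\beta_X>p\iff F_pW_{n+2r}\Hc_X=E_p.\leqno(3)$$
For hypersurfaces, (2) is the main theorem of \cite{JKSY}, with one implication due to \cite{MOPW}. It was extended to all $r$ in \cite[Thm.\,F]{MP2} and \cite[Thm.\,1.3]{CDMO}. For (3), see \cite[Thms.\,1.1 and 1.4]{CDM}.

The condition on the left of (2) involves every degree $q\le p$. Musta\c t\u a and Witaszek \cite[Thm.\,1.1]{MW} recently showed that the canonical isomorphism in degree $p$ alone suffices, if $X$ is a normal hypersurface and $0<p\le{\rm codim}_X\Sing X-2$. Our first result removes these restrictions. Recall that a complex is {\it perfect} if it is locally quasi-isomorphic to a bounded complex of free $\OO_X$-modules of finite rank.

\hd{Theorem 1.} {\it For any $X$ as above and any $p\in[0,n]$, the following are equivalent.
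\begin{itemize}
\item[\rm(a)] $\beta_X\ge p$.
\item[\rm(b)] $X$ is $p$-Du~Bois.
\item[\rm(c)] Locally on $X$ there is an isomorphism $\Om_X^p\cong\Omu_X^p$, not necessarily canonical.
\item[\rm(d)] $\Omu_X^q$ is perfect for every $q\in[0,p]$.
\end{itemize}}
\ms
Our main result imposes both weakenings at once: it assumes only perfectness, and only in one degree.

\hd{Theorem 2.} {\it Let $0\le p\le n/2$.
\begin{itemize}
\item[\rm(i)] Assume $X$ is $(p-1)$-Du~Bois outside a finite set. Then $\Omu_X^p$ is perfect if and only if $X$ is $p$-Du~Bois.
\item[\rm(ii)] Assume $X$ is $(p-1)$-rational outside a finite set. Then $\Omu_X^{n-p}$ is perfect if and only if $X$ is $p$-rational.
\end{itemize}}
\ms
Nothing is assumed at the points of the finite set, and the assumptions are empty for $p=0$. The case $p=0$ of (ii) is a result of Ma and Schwede \cite{MS}; see also \cite{PSV} for related vanishing results. For isolated singularities, Theorem~2 determines exactly which Du~Bois complexes are perfect.

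\hd{Corollary 1.} {\it If $x$ is an isolated singular point of $X$, then for $p\in[0,n]$}
$$\hbox{$\Omu_{X,x}^p$ \it is perfect}\iff p\le\beta_{X,x}\quad\hbox{\it or}\quad p>n-\beta_{X,x}.\leqno(4)$$

By a different argument we can allow an arbitrary singular locus for hypersurfaces with an Euler vector field, such as cones over singular projective hypersurfaces.

\hd{Theorem 3.} {\it Let $X$ be a reduced hypersurface defined by $f$. Assume $f\in\mm_x\cdot(\dd f)$ in $\OO_{Y,x}$, where $(\dd f)$ is the Jacobian ideal. Then $(4)$ holds for every $p\in[0,n]$.}
\ms
Together with (1), these results give a smoothness criterion.

\hd{Corollary 2.} {\it Assume $X$ is smooth on a punctured neighborhood of $x$, or $(X,x)$ is as in Theorem~$3$. Then $X$ is smooth at $x$ if and only if $\Omu_{X,x}^{\lceil n/2\rceil}$ is perfect.}
\ms
Theorem~2(i) fails for every $p\ge2$ if $X$ is not assumed to be a local complete intersection, and Corollary~2 fails too, see Remark~3.3. We have not been able to decide whether (4) holds at every non-isolated complete intersection singularity (see Remark~3.4), or whether (c) implies (b) for arbitrary equidimensional varieties.

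Theorem~2 is proved by evaluating one Euler characteristic in two ways. Let $L^p$ be the $p$th derived exterior power of the cotangent complex of $X$, and $\gamma:L^n\to\omega_X$ the morphism given by the maximal minors of the Jacobian matrix, see 1.1. For a complex $C$ with cohomology of finite length, put $\chi(C):=\sum_j(-1)^j\dim_{\C}H^jC$.

\hd{Proposition 1.} {\it Let $C$ be a perfect complex over $\OO_{X,x}$ with cohomology of finite length. If $\gamma\Lo C=0$ in $D(\OO_{X,x})$, then $\chi(C)=0$.}
\ms
This is an analogue of the classical nonvanishing of the Jacobian of an Artinian complete intersection in characteristic $0$, see \cite{SS}. Using results of Chen and Dirks \cite{CD} on the $V$-filtration, we show that $\gamma$ annihilates the complex measuring the difference between $L^p$ and $\Omu_X^p$. On the other hand, for $2p\le n$, this complex has positive Euler characteristic at an isolated point where $X$ fails to be $p$-Du~Bois. The latter step is modeled on Steenbrink's semicontinuity theorem \cite{St}.

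Section~1 describes the Du~Bois complexes by means of two Hodge modules. Section~2 contains the proofs of Proposition~1 and Theorem~1. Section~3 treats deformations and proves Theorems~2 and~3.

\hd{Convention.} Points are closed unless stated otherwise. Set $d:=\dim Y=n+r$. All assertions are local, so we assume that $Y$ is affine with \'etale coordinates $x_1,\dots,x_d$ and that $I_X=(f_1,\dots,f_r)$. This trivializes $\omega_Y$ and $\omega_X$. We write $C^\vee:={\mathbf R}\Hc om_{\OO_X}(C,\OO_X)$. Since $X$ is Gorenstein, this is a duality on $D^b_{\rm coh}(\OO_X)$ which preserves perfectness.

\sect{1. Du Bois complexes and local cohomology}
This section sets up a common language for the Du~Bois case and the rational case.

\hd{1.1. Derived differential forms.} Let $D^j$ be the $j$th divided power of the free $\OO_X$-module $I_X/I_X^2$. Then $L^p$ is the complex of free modules
$$D^p\to D^{p-1}\otimes\Om_Y^1|_X\to\cdots\to\Om_Y^p|_X\leqno(1.1.1)$$
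in degrees $[-p,0]$, with differential induced by $f_a\mapsto\ddd f_a$. We have $H^0L^p=\Om_X^p$, and the other cohomology sheaves are supported in $\Sing X$. The morphism $\gamma:L^n\to\OO_X$ sends $\eta\in\Om_Y^n|_X$ to $\ddd f_1\wedge\dots\wedge\ddd f_r\wedge\eta\in\omega_Y|_X=\OO_X$.

\hd{1.2. Two Hodge modules.} We use the theory of \cite{Sa1}, \cite{Sa2}; the facts recalled here are collected in \cite[\S2]{CDM}. Let $\M_X$ be the $\D_Y$-module underlying the mixed Hodge module $\Q_X^H[n]$, whose weights are at most $n$. From now on we regard $\Hc_X$ as underlying the twisted dual ${\mathbf D}(\Q_X^H[n])(-n)$. There is a natural morphism $\M_X\to\Hc_X$, which we normalize to be the standard identification over $X_{\rm reg}$. Its kernel is $W_{n-1}\M_X$. Its image is the intersection complex module, which is the weight subspace appearing in (3).

We index Hodge filtrations so that our $F_k$ is $F_{k-n}$ of the associated right $\D$-module. Both $F_\bullet\M_X$ and $F_\bullet\Hc_X$ then start at $k=0$, in agreement with (2).

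{\it Throughout the paper, $\N=\N_X$ denotes either $\Hc_X$ or $\M_X$}, and $\nu:\N\to\Hc_X$ is the identity or the above morphism. We have $\nu(F_k\N)\subset E_k$ and $I_XF_k\N\subset F_{k-1}\N$. The formation of $F_k\N$, $E_k$ and $\nu$ commutes with non-characteristic restriction to a smooth hypersurface of $Y$, in particular to a general hyperplane section.

Consider the graded de Rham complex
$$P_p(\N):=\bigl[\,\textstyle\bigwedge^p\Theta_Y\otimes\Gr_0^F\N\to\cdots\to\Theta_Y\otimes\Gr^F_{p-1}\N\to\Gr_p^F\N\,\bigr].$$
It is a complex of $\OO_X$-modules in degrees $[-p,0]$. Since $\Gr^E_k\Hc_X=(D^k)^\vee$, the analogous complex for $(\Hc_X,E)$ is $(L^p)^\vee[p]$. Thus $\nu$ induces
$$\nu_p:P_p(\N)\to(L^p)^\vee[p].\leqno(1.2.1)$$
We denote its cone by $C_p(\N)$.

\hd{Lemma 1.2.} {\it There are canonical isomorphisms in $D^b_{\rm coh}(\OO_X)$}
$$P_p(\M_X)\cong\Omu_X^{n-p}[p],\qquad P_p(\Hc_X)\cong(\Omu_X^p)^\vee[p].\leqno(1.2.2)$$

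\noindent{\it Proof.} Over $\OO_Y$ this follows from \cite[Thm.\,4.2]{Sa3} and duality, see \cite[Thm.\,1.5 and Prop.\,2.1]{JKSY}, \cite[\S2]{CDM}. As perfectness is a property over $\OO_X$, we check that the isomorphisms lift.

Put $\Rc:=\OO_X\otimes_{\OO_Y}{\rm Sym}\,\Theta_Y$, so that $\bigoplus_pP_p(\N)=\Gr^F\N\Lo_{\Rc}\OO_X$. Represent the Du~Bois complex by a filtered differential complex $(\Omu_X^\bullet,F)$ of $\OO_X$-modules. By \cite{Sa3}, the induced complex $\Omu_X^\bullet\otimes_{\OO_Y}\D_Y[n]$ is filtered quasi-isomorphic to the right module associated with $\M_X$. Its associated graded is a complex of graded $\Rc$-modules with terms $\Gr_F\Omu_X^\bullet\otimes_{\OO_X}\Rc$, and its only cohomology sheaf is $\Gr^F\M_X$. It is therefore isomorphic to this sheaf in the derived category of graded $\Rc$-modules. Applying $\Lo_{\Rc}\OO_X$ gives the first isomorphism.

The module $\Gr^F\M_X$ is Cohen--Macaulay on $T^*Y$. Its dual is $\Gr^F\Hc_X$, up to regrading and the sign of the action of $\Theta_Y$. By duality for the closed immersion ${\rm Spec}\,\Rc\subset T^*Y$, the complex ${\mathbf R}\Hc om_{\Rc}(\Gr^F\M_X,\Rc)$ has this module as its only cohomology sheaf. Applying $\Lo_{\Rc}\OO_X$ again gives $P_p(\Hc_X)\cong P_{n-p}(\M_X)^\vee[n]$, the shifts being those known over $\OO_Y$. \qed

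\hd{1.3. Mild points.} Fix one of the two choices of $\N$. We call $X$ {\it $p$-mild} at $x$ if $\nu(F_p\N)=E_p$ at $x$. By (2) and (3), for $p\ge0$ this means $\beta_{X,x}\ge p$ if $\N=\Hc_X$, and $\beta_{X,x}>p$ if $\N=\M_X$. So $p$-mild implies $(p-1)$-mild. Every point is $(-1)$-mild.

\hd{Lemma 1.3a.} {\it If $X$ is $(p-1)$-mild, then $\nu$ is injective on $F_p\N$. Hence, if $X$ is $p$-mild, then $F_k\N\cong E_k$ and $\nu_k$ is an isomorphism for all $k\le p$.}
\ms\noindent
{\it Proof.} Only $\N=\M_X$ needs an argument. We use Hodge symmetry, compare \cite{PP}. Suppose $F_pW_{n-1}\M_X\ne0$. This sheaf is supported in $\Sing X$. After cutting by general hyperplanes and shrinking $Y$, we may assume that its support is a point $x$; we still have $n\ge1$. Then $\M_X$ has a subobject $(i_x)_*H$, where $H$ is a mixed Hodge structure of weights at most $n-1$ with $F^{n-p}H\ne0$. So $H$ has a type $(a,b)$ with $a\ge n-p$, hence $b\le p-1$. It also has the type $(b,a)$.

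The quotient $(i_x)_*H^*(-n)$ of $\Hc_X$ then has the type $(n-b,n-a)$, so its $F_{p-1}$ is nonzero. By strictness, $F_{p-1}\Hc_X$ has nonzero image in it. But $F_{p-1}\Hc_X\subset E_{p-1}\subset{\rm Im}\,\nu$, and the intersection complex has no nonzero quotient supported at $x$. This is a contradiction. \qed
\ms
In particular, the ``if'' parts of Theorem~2 and the implication $\Leftarrow$ in (4) hold for every $X$, by (1.2.2). The next lemma plays the role of the socle computation in \cite{MW}.

\hd{Lemma 1.3b.} {\it Assume all $f_a$ lie in $\mm_x^2$. If $H^0(\nu_p\Lo_{\OO_X}\C_x)$ is surjective, then $X$ is $p$-mild at $x$.}
\ms\noindent
{\it Proof.} The differential of $L^p$ vanishes at $x$, and $E_{p-1}=I_XE_p\subset\mm_xE_p$. So the target of the given map is $E_p/\mm_xE_p$. Its source is a quotient of $F_p\N$. Now apply Nakayama's lemma. \qed
\ms
Assume that $X$ is $p$-mild on a punctured neighborhood of $x$. For $k\le p$ put
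$$e_k(X,x):=\dim_{\C}{\rm Coker}(F_k\N\to E_k)_x-\dim_{\C}{\rm Ker}(F_k\N\to E_k)_x$$
and $s_k(X,x):=\chi(C_k(\N)_x)$. These numbers are finite by Lemma~1.3a. The definition of the graded de Rham complex gives
$$\sum_{k=0}^ps_k(X,x)z^k\equiv(1-z)^{d+1}\sum_{k=0}^pe_k(X,x)z^k\mod z^{p+1}.\leqno(1.3.1)$$

\sect{2. Proofs of Proposition 1 and Theorem 1}
We show that $s_p$ vanishes when $P_p(\N)$ is perfect, and then prove Theorem~1. In 2.1--2.3 we work with stalks at $x$ and put $A:=\OO_{X,x}$.

\hd{2.1. Proof of Proposition 1.} Let $B:=\OO_{X\times X,(x,x)}$, and view $A$ as a quotient of $B$ by the diagonal. Both rings are Gorenstein, so $\RHom_B(A,B)\cong A[-n]$. We first show that the natural morphism
$$\kappa:\RHom_B(A,B)\to B\to A\quad\hbox{factors through $\gamma$ in $D(B)$.}\leqno(2.1.1)$$
The morphism $\kappa[n]$ is the composition of $B[n]\to A[n]$ with an element of ${\rm Ext}^n_B(A,B)$. It is enough to factor this composition for a generator of ${\rm Ext}^n_B(A,B)$.

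In $Q:=\OO_{Y\times X,(x,x)}$ the elements $v_i:=x_i\otimes1-1\otimes x_i$ form a regular sequence with quotient $A$. The $f_a\otimes1$ form a regular sequence with quotient $B$. Write $f_a\otimes1=\sum_ig_{ai}v_i$, where $g_{ai}$ maps to $\dd f_a/\dd x_i$ in $A$. Let $K$ be the Koszul complex of $v$ over $B$, with exterior generators $u_i$, and put $z_a:=\sum_ig_{ai}u_i$. Then $H_\bullet K={\rm Tor}^Q_\bullet(A,B)$ is the exterior algebra over $A$ on the cycles $z_a$. By \cite[Thm.\,4]{Ta}, adjoining divided power variables $w_a$ with boundary $z_a$ gives a free resolution $T=K\langle w_1,\dots,w_r\rangle$ of $A$ over $B$.

By the self-duality of $K$, we have $H^j{\rm Hom}_B(K,B)=0$ for $j<n$, and $H^n$ is generated by
$$c:K_n\to K_d=B,\qquad\eta\mapsto z_1\cdots z_r\,\eta.$$
The complex $T/K$ is filtered by sums of copies of $K[2j]$ with $j\ge1$. Hence restriction gives ${\rm Ext}^n_B(A,B)\cong H^n{\rm Hom}_B(K,B)$. Extend $c$ by zero on the monomials involving some $w_a$. This is a cocycle on $T$, since $z_a\cdot z_1\cdots z_r=0$, and so it generates ${\rm Ext}^n_B(A,B)$. Grading by the total degree in the $u_i,w_a$, we have $T\otimes_BA=\bigoplus_jL^j[j]$. The reduction of $c$ is the projection to $L^n[n]$ followed by $\gamma[n]$. This proves (2.1.1).

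Now represent $C$ by a bounded complex of $A$-modules of finite length, and consider the complex of $B$-modules
$$\F:={\rm Hom}_{\C}(C,C)=C\otimes_{\C}{\rm Hom}_{\C}(C,\C).$$
By local duality, ${\rm Hom}_{\C}(C,\C)\cong C^\vee[n]$. So $\F$ is perfect over $B$, and $A\Lo_B\F\cong C\Lo_AC^\vee[n]$. The action of $A$ on $C$ is a $B$-linear morphism of complexes $\iota:A\to\F$. The supertrace $\F\to\C$ factors through $A\otimes_B\F$. Hence the composition
$$\RHom_B(A,\F)\to\F\to A\Lo_B\F\to\C\leqno(2.1.2)$$
sends the class of $\iota$ to the supertrace of the identity, which is $\chi(C)$. Since $\F$ is perfect, the composition of the first two arrows is $\kappa\Lo_B\F$. By (2.1.1) it factors through $\gamma\Lo_AC\Lo_AC^\vee[n]=0$. Thus $\chi(C)=0$. \qed

\hd{2.2. A Koszul model.} Let $\B=\OO_Y[\dd_{t_1},\dots,\dd_{t_r}]\delta$ be the direct image of $\OO_Y$ by the graph embedding of $(f_1,\dots,f_r)$. Let $F_k\B$ consist of the elements of order at most $k$ in the $\dd_{t_a}$. Let $V$ be the Kashiwara--Malgrange filtration, indexed so that $\sum_a\dd_{t_a}t_a-\alpha$ is nilpotent on $\Gr_V^\alpha\B$. We have $\delta\in V^0\B$, see \cite{BMS}. Define a $\D_Y$-linear map
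$$\rho:\B\to\Hc_X,\qquad h\,\dd_t^{\,m}\delta\mapsto\bigl[\,m_1!\cdots m_r!\,h/(f_1^{m_1+1}\cdots f_r^{m_r+1})\,\bigr].$$
We use two results from \cite[Thms.\,1.1--1.2]{CD} and \cite[Thm.\,1.4]{CDMO}. First, the augmented Koszul complex of the $t_a$
$$0\to F_kV^0\B\to(F_kV^1\B)^{\oplus r}\to\cdots\to F_kV^r\B\buildrel\rho\over\to F_k\Hc_X\to0\leqno(2.2.1)$$
is exact for all $k$. Second, the Koszul complex of the $\dd_{t_a}$
$$0\to\Gr^F_{k-r}\Gr_V^{\alpha+r}\B\to\cdots\to(\Gr^F_{k-1}\Gr_V^{\alpha+1}\B)^{\oplus r}\to\Gr^F_k\Gr_V^\alpha\B\to0\leqno(2.2.2)$$
is exact for all $k$ if $\alpha<0$.

Identify $\Gr^F\B$ with $S:=\OO_Y[y_1,\dots,y_r]$. The symbols of $t_a$, $\dd_{t_a}$, $\dd_{x_i}$ act as multiplication by $f_a$, $y_a$, and $\xi_i:=-\sum_ay_a\,\dd f_a/\dd x_i$. The graded ideals
$$U^\lambda:=\textstyle\bigoplus_k\Gr_k^FV^{\lambda-k}\B\subset S\qquad(\lambda\in\Q)$$
form a discrete decreasing filtration with $U^0=S$. The elements $f_a$ and $\xi_i$ map $U^\lambda$ into $U^{\lambda+1}$.

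Let $\KK$ be the Koszul dg algebra over $S$ of $f_1,\dots,f_r,\xi_1,\dots,\xi_d$, with exterior generators $\epsilon_a$ and $\theta_i$. Give $y_a$ and $\theta_i$ the internal degree $1$, and $\epsilon_a$ the internal degree $0$. A subscript denotes the part of a given internal degree. Then $\KK_0$ is the Koszul resolution of $A$, and we identify $D(\KK_0)$ with $D(A)$. Fix $p\in[0,n]$ and consider the dg ideal
$$\UU:=\textstyle\bigoplus_jU^{p+r-j}\,\KK^{-j}\subset\KK.$$
In $\UU_p$, the coefficient module of a monomial with $i$ factors $\theta$ and $j$ factors $\epsilon$ is $\Gr^F_{p-i}V^{r-j}\B$. Also $\rho$ identifies $S/I_XS$ with $\Gr^E\Hc_X$. So, by (2.2.1), setting $\epsilon_a=0$ and applying $\rho$ gives $\KK_0$-linear quasi-isomorphisms
$$\UU_p\to P_p(\Hc_X),\qquad\KK_p\to(L^p)^\vee[p],\qquad\hbox{hence}\quad(\KK/\UU)_p\cong C_p(\Hc_X).\leqno(2.2.3)$$

For a graded dg $\KK$-module $\GG$, let $\Gamma\GG$ be its tensor product over $\C[y]$ with the extended \v Cech complex of $y_1,\dots,y_r$. This computes local cohomology along $y=0$, and there is a natural morphism $\Gamma\GG\to\GG$.

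\hd{Lemma 2.2a.} {\it The complex $\Gamma(\KK/\UU)_p$ is acyclic.}
\ms\noindent
{\it Proof.} The module $S/U^m$ has a finite filtration with quotients $U^\lambda/U^{>\lambda}$, where $\lambda<m$. In internal degree $k$, the homological Koszul complex of $y$ on such a quotient is (2.2.2) with $\alpha=\lambda-k$. It is thus acyclic for $k\ge m$. By Koszul self-duality, ${\rm Ext}^\bullet_{\C[y]}(\C,S/U^m)$ vanishes in internal degrees $\ge m-r$. By d\'evissage the same holds with $\C[y]/(y)^l$ in place of $\C$. Passing to the limit, we get
$$H^\bullet_{(y)}(S/U^m)_k=0\qquad(k\ge m-r).$$
Apply this to each term of $\KK/\UU$, with $m=p+r-i-j$ and $k=p-i$. \qed

\hd{Lemma 2.2b.} {\it If $(\Gamma\GG)_p$ is acyclic, then $\gamma\Lo_A\GG_p=0$ in $D(A)$.}
\ms\noindent
{\it Proof.} The $\KK_0$-module $(\Gamma\KK)_0$ is induced from a bounded complex of free $\OO_Y$-modules, so it computes derived tensor products. The tensor product of $(\Gamma\KK)_0\to\KK_0$ with $\GG_p$ factors through $(\Gamma\GG)_p$ by multiplication, and is therefore zero. It remains to factor $\gamma$ through $(\Gamma\KK)_0\to\KK_0$.

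For this we use Kempf's construction of determinantal complexes, see \cite{We}. Replace the Jacobian matrix by a generic matrix over $R=\C[z_{ai}]$. Let $\gamma_R:L^n_R\to R$ be the resulting morphism, and $\KK_R$ the Koszul complex of the $\xi_i=-\sum_ay_az_{ai}$ over $R[y]$. The $\xi_i$ form a regular sequence on ${\mathbb P}^{r-1}_R$; let $\Sigma$ be their zero scheme. The cone of $(\Gamma\KK_R)_0\to R$ is then ${\mathbf R}\Gamma(\Sigma,\OO_\Sigma)$. The composition $L_R^n\to R\to{\mathbf R}\Gamma(\Sigma,\OO_\Sigma)$ goes from $D^{\le0}$ to $D^{\ge0}$. It is zero on $H^0$, because the maximal minors vanish on $\Sigma$, so it is zero. Hence $\gamma_R$ factors through $(\Gamma\KK_R)_0$, and we conclude by base change to $A$. \qed

\hd{2.3. Vanishing of the Euler characteristic.} Put $q:=n-p$. The only local cohomology module of $\C[y]$ is $H^r_{(y)}$, and its part of degree $-r-j$ is a $j$th divided power. Identifying $\bigwedge^i\Theta_Y$ with $\Om_Y^{d-i}$ and using Lemma~2.2a, we get
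$$(\Gamma\UU)_p\cong(\Gamma\KK)_p\cong L^q[p].$$
By (2.2.3) and (1.2.2), the morphism $(\Gamma\UU)_p\to\UU_p$ thus defines
$$u:L^q\to(\Omu_X^p)^\vee.\leqno(2.3.1)$$
The dual of $\nu_q$ for $\N=\M_X$ gives, after a shift, another morphism $u':L^q\to(\Omu_X^p)^\vee$.

\hd{Lemma 2.3.} {\it The morphism $u$ is a nonzero constant multiple of $u'$.}
\ms\noindent
{\it Proof.} The source lies in $D^{\le0}$. By (1.2.2) the target lies in $D^{\ge0}$, and its $H^0$ is contained in the torsion-free sheaf $\bigwedge^p\Theta_Y\otimes E_0$. So it is enough to compare the morphisms on $X_{\rm reg}$. There $u'$ and $\UU_p\to\KK_p$ are quasi-isomorphisms. So is $\Gamma\KK\to\KK$, since the $f_a,\xi_i$ have no common zero with $y\ne0$ over $X_{\rm reg}$.

Thus $u'^{-1}u$ is an automorphism of $\Om^q_{X_{\rm reg}}$. It is constructed from $Y$, the map $(f_1,\dots,f_r)$ and the volume form, compatibly with local analytic isomorphisms. At every point of $X_{\rm reg}$ these data are isomorphic to $\C^n\times\C^r$ with the second projection and the standard volume form. The value of $u'^{-1}u$ therefore commutes with the irreducible action of ${\rm SL}_n$. So it is a scalar, and this scalar is the same at every point. \qed

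\hd{Proposition 2.3.} {\it Let $k\in[0,n]$. If $X$ is $k$-mild on a punctured neighborhood of $x$ and $P_k(\N)$ is perfect at $x$, then $s_k(X,x)=0$.}
\ms\noindent
{\it Proof.} The complex $C_k(\N)$ is perfect with cohomology of finite length. If $\N=\Hc_X$, take $p=k$ and $\GG=\KK/\UU$. If $\N=\M_X$, take $p=n-k$ and let $\GG$ be the cone of $\Gamma\UU\to\UU$. Then $(\Gamma\GG)_p$ is acyclic, by Lemma~2.2a in the first case and because $\Gamma\Gamma\cong\Gamma$ in the second. By (2.2.3) and Lemma~2.3, the complex $\GG_p$ is $C_k(\N)$ or a shift of its dual. So it is perfect, and $\chi(\GG_p)=\pm s_k(X,x)$. Lemma~2.2b and Proposition~1 give $\chi(\GG_p)=0$. \qed

\hd{Corollary 2.3.} {\it If $X$ is $(k-1)$-mild and $P_k(\N)$ is perfect, then $X$ is $k$-mild.}
\ms\noindent
{\it Proof.} By Lemma~1.3a, $C_k(\N)$ is the sheaf $E_k/\nu(F_k\N)$, and it is perfect. Suppose it is nonzero. Its derived restriction to a general hyperplane section is the corresponding sheaf for that section, and is again perfect. So we may assume that its support is a point $x\in\Sing X$. By (1) we still have $k\le n$. Then $s_k(X,x)$ is the length of this sheaf, which contradicts Proposition~2.3. \qed

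\hd{2.4. Torsion of K\"ahler forms.} The following fact belongs to the theory in \cite{Ve}, \cite{MV}. We include a proof, using rigidity as in \cite{MV}.

\hd{Lemma 2.4.} {\it If $p\in[1,n]$ and $\Om_X^p$ is torsion-free, then ${\rm codim}_X\Sing X\ge p+1$.}
\ms\noindent
{\it Proof.} Let $R$ be the local ring of $X$ at a generic point $\eta$ of $\Sing X$. Take a minimal resolution $0\to R^s\to R^{n+s}\to\Om^1_{X,\eta}\to0$; here $s\ge1$. Let $G_\bullet$ be the generalized Koszul complex ${\mathcal C}^{n-p}$ of the transposed matrix, see \cite[A2.6]{Ei}. It is a minimal free complex of length $n+1$, and is exact at the generic points of ${\rm Spec}\,R$. The quotient of $G_{n-p+1}$ by the boundaries is $\Om^p_{X,\eta}$. So $H_{n-p+1}G_\bullet$ is a torsion submodule of $\Om^p_{X,\eta}$, and it vanishes.

For a generic matrix this complex is a resolution \cite[Thm.\,A2.10]{Ei}. Hence the $H_jG_\bullet$ are the Tor modules of two finite modules over a regular local ring, namely a localization of a polynomial ring over $\OO_{Y,\eta}$. By the rigidity of Tor \cite{Li}, we get $H_jG_\bullet=0$ for all $j\ge n-p+1$. The cokernel of $G_{n-p+1}\to G_{n-p}$ then has projective dimension $p+1$, so $p+1\le\dim R$. \qed

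\hd{2.5. Proof of Theorem 1.} Take $\N=\Hc_X$. The equivalence (a)$\,\Leftrightarrow\,$(b) is (2), and (b)$\,\Rightarrow\,$(c) is clear. Lemmas~1.2 and 1.3a give (a)$\,\Rightarrow\,$(d). The converse follows from Corollary~2.3 by induction on $q$.

Assume (c). If $p=0$, then $\Omu_X^0$ is a sheaf of algebras which is locally free of rank one. It is then generated by $1$, and (b) holds.

Let $p\ge1$. We prove (a) at a singular point $x$, choosing $Y$ of minimal dimension so that all $f_a$ lie in $\mm_x^2$. The sheaf $H^0\Omu_X^p$ is torsion-free \cite[Prop.\,4.2]{HJ}, and hence so is $\Om_X^p$. By Lemma~2.4, the singular locus has codimension at least $p+1$. Thus $X$ is normal, and the acyclicity lemma applied to (1.1.1) gives $L^p\cong\Om_X^p$. The dual of $\nu_p$ and the isomorphism in (c) now give an endomorphism
$$\psi:\Om_X^p\cong L^p\to\Omu_X^p\cong\Om_X^p$$
which is bijective on $X_{\rm reg}$. By normality, its characteristic polynomial has coefficients in $\OO_X$, and its determinant is a unit. Since $\Om_X^p$ is torsion-free, $\psi$ satisfies this polynomial, and is therefore invertible. So $\nu_p$ is a quasi-isomorphism, and (a) follows from Lemma~1.3b. \qed

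\sect{3. Proofs of Theorems 2--3}
We prove that $s_p$ is positive by deforming $X$, and deduce Theorem~2. Theorem~3 is obtained from the model of 2.2.

\hd{3.1. Semicontinuity.} Let $h_1,\dots,h_r$ be regular functions on $Y$. Define $\X\subset Y\times\C$ by the equations $f_a+th_a=0$, and let $X_t$ be its fibers. We restrict to a neighborhood of $X_0=X$ on which $\X$ is flat over $\C$ with reduced complete intersection fibers.

\hd{Proposition 3.1.} {\it Assume $X$ is $p$-mild on a punctured neighborhood of $x$. Then $s_p(X,x)\ge0$. If the $h_a$ vanish at $x$ and $t\ne0$ is sufficiently small, then $X_t$ is $p$-mild on a punctured neighborhood of $x$, and}
$$s_p(X,x)\ge s_p(X_t,x).\leqno(3.1.1)$$

\noindent{\it Proof.} We may assume that $X\setminus\{x\}$ is $p$-mild. At first the $h_a$ are arbitrary. Let $V$ be the $V$-filtration of $\N_{\X}$ along $t=0$. Recall that $t:F_kV^\alpha\to F_kV^{\alpha+1}$ is bijective for $\alpha>0$, and that the two restriction functors to $t=0$ are computed by the strict morphisms $t:\Gr_V^0\to\Gr_V^1$ and $\dd_t:\Gr_V^1\to\Gr_V^0$, see \cite{Sa1}, \cite{Sa2}. We define coherent sheaves $G_k$ without $t$-torsion and a mixed Hodge module $\Phi$ on $Y$ as follows.

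If $\N=\Hc$, put $G_k:=F_kV^1\Hc_{\X}$ and $\Phi:=\bigoplus_{0\le\alpha<1}\Gr_V^\alpha\Hc_{\X}$. Here $t$ is injective on $\Hc_{\X}$ with cokernel $\Hc_X$, and we have an exact sequence
$$0\to F_kV^0/F_kV^1\buildrel t\over\to G_k/tG_k\to F_k\Hc_X\to0.\leqno(3.1.2)$$

If $\N=\M$, put $G_k:=F_kV^{>0}\M_{\X}$. Here $\M_X$ is the kernel of $\dd_t$ on $\Gr_V^1\M_{\X}$, and we put $\Phi:=\bigl(\bigoplus_{0<\alpha\le1}\Gr_V^\alpha\M_{\X}\bigr)/\M_X$. We have an inclusion
$$F_k\M_X\hookrightarrow F_kV^{>0}/F_kV^{>1}=G_k/tG_k.\leqno(3.1.3)$$

The first term of (3.1.2), respectively the cokernel of (3.1.3), has a finite filtration with associated graded $F_k\Phi$.

Let $Q_k$ be the cone of $\nu:G_k\to E_k\Hc_{\X}$. The target has no $t$-torsion, and its reduction modulo $t$ is $E_k\Hc_X$. So the derived restriction of $Q_k$ to $t=0$ is the cone of
$$G_k/tG_k\to E_k\Hc_X.\leqno(3.1.4)$$
This map is compatible with $\nu:F_k\N_X\to E_k\Hc_X$ through (3.1.2) or (3.1.3). Indeed, this holds on $X_{\rm reg}$, and $\Hc_X$ has no nonzero section supported in $\Sing X$.

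Let $k\le p$. At a point of $X\setminus\{x\}$ the map (3.1.4) is surjective. By Nakayama's lemma $G_k\to E_k\Hc_{\X}$ is surjective there, and it is bijective by Lemma~1.3a applied to $\X$. So both $Q_k$ and $F_k\Phi$ vanish at the points of $X\setminus\{x\}$. In particular, in a suitable analytic neighborhood of $(x,0)$, the union $Z$ of the supports of $Q_0,\dots,Q_p$ is finite over a small disk.

For small $t\ne0$ the hypersurface $Y\times\{t\}$ is non-characteristic, so $Q_k$ restricts to the cone of $F_k\N_{X_t}\to E_k\Hc_{X_t}$. In particular $X_t$ is $p$-mild outside the finite set $Z_t$ in this neighborhood. The direct image of $Q_k$ is a perfect complex on the disk, and the Euler characteristic of its derived fibers is constant. This gives
$$e_k(X,x)-\dim_{\C}F_k\Phi=\textstyle\sum_{x'\in Z_t}e_k(X_t,x')\qquad(k\le p).$$

Since $F_p\Phi$ is supported at $x$, it lies in the largest subobject of $\Phi$ supported at $x$. That subobject is the direct image of a mixed Hodge structure. Hence $(1-z)^{d+1}\sum_{k\le p}(\dim_{\C}F_k\Phi)z^k$ has nonnegative coefficients in degrees at most $p$. By (1.3.1) we obtain
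$$s_p(X,x)\ge\textstyle\sum_{x'\in Z_t}s_p(X_t,x').\leqno(3.1.5)$$
If the $h_a$ are general constants, then $X_t$ is smooth, and so $s_p(X,x)\ge0$. This inequality applies to every term on the right of (3.1.5), and (3.1.1) follows. \qed

\hd{3.2. Positivity.} The following is the only place where the bound $2p\le n$ is needed.

\hd{Proposition 3.2.} {\it Let $0\le p\le n/2$. If $X$ is $p$-mild on a punctured neighborhood of $x$ but not at $x$, then $s_p(X,x)>0$.}
\ms\noindent
{\it Proof.} We deform $(X,x)$ to an ordinary double point in steps, each raising $\beta$ by at most $1$. Put $g:=\sum_ay_af_a$ on $Y\times\C^r$. By \cite[Thm.\,1.1]{CDMO},
$$\beta_{X,x}+r=\min_{y\ne0}\,\alt_{(x,y)}(g).\leqno(3.2.1)$$
We also use the inequality
$$\alt_z(g+g')\le\alt_z(g)+\alt_z(g')\qquad\hbox{if}\quad g(z)=g'(z)=0,\leqno(3.2.2)$$
which comes from the Thom--Sebastiani theorem and restriction to the diagonal, see \cite[\S6]{MP1}.

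Let $c\ge1$ be the dimension of the space of $y$ with $\sum_ay_a\ddd f_a(x)=0$. The minimum in (3.2.1) is attained in this space. After a linear change of the $f_a$, we may assume that it is attained at $y^0=(1,0,\dots,0)$ and that $f_1,\dots,f_c\in\mm_x^2$.

If $c\ge2$, replace $f_2$ by $f_2+tl$, where $l(x)=0$ and $\ddd l(x)$ is not in the span of the $\ddd f_a(x)$. This lowers $c$ by one. It adds to $g$ the function $ty_2l$, whose minimal exponent at $(x,y^0)$ is $1$.

If $c=1$, then $X$ is a hypersurface in the smooth germ $\{f_2=\dots=f_r=0\}$. If the Hessian of $f_1$ on this germ is degenerate, replace $f_1$ by $f_1+tl^2$, where $l(x)=0$ and $\ddd l(x)$ is nonzero on the kernel of the Hessian. This raises the rank of the Hessian. It adds to $g$ the function $ty_1l^2$, whose minimal exponent at $(x,y^0)$ is $1/2$.

Repeating these steps with sufficiently small $t\ne0$, we get singular germs $X=X^0,X^1,\dots,X^m$ at $x$, where $X^m$ is an ordinary double point. By Proposition~3.1 each is $p$-mild outside $x$. By (3.1.1), (3.2.1) and (3.2.2),
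$$s_p(X^i,x)\ge s_p(X^{i+1},x),\qquad\beta_{X^{i+1},x}\le\beta_{X^i,x}+1.$$
Since $\beta_{X^m,x}=(n-1)/2>p-1$, there is a smallest $i$ such that $X^i$ is $(p-1)$-mild. This germ is not $p$-mild, by hypothesis if $i=0$ and by the second inequality if $i>0$. Lemma~1.3a and (1.3.1) then give $s_p(X^i,x)=e_p(X^i,x)>0$. \qed

\hd{3.3. Proofs of Theorem 2 and Corollaries 1--2.} Take $\N=\Hc_X$ for (i) and $\N=\M_X$ for (ii). By Lemma~1.2, the complex in question is perfect if and only if $P_p(\N)$ is perfect. This holds if $X$ is $p$-mild, by Lemma~1.3a. Conversely, assume $P_p(\N)$ is perfect. Corollary~2.3 shows that $X$ is $p$-mild outside the given finite set. At each remaining point, $s_p$ vanishes by Proposition~2.3, so the point is $p$-mild by Proposition~3.2. This proves Theorem~2.

Corollary~1 follows from (i) if $2p\le n$, and from (ii) applied to $n-p$ otherwise. At a singular point, (1) gives $\beta_{X,x}<\lceil n/2\rceil\le n-\beta_{X,x}$. So Corollary~2 follows from Corollary~1 and Theorem~3, which is proved in 3.4. \qed

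\hd{Remark 3.3.} Let $p\ge2$ and $n\ge2p$, and put $X=\C^n/\mu_p$ for the scalar action of the $p$th roots of unity. This is an isolated singularity. By \cite[Thm.\,5.3]{DB}, the complex $\Omu_X^p$ is the sheaf of invariant $p$-forms. It is {\it free}, since the constant $p$-forms are invariant. These generators have degree $p$, whereas $\Om_X^p$ is generated in degree $p^2$. So $\Om_X^p\to\Omu_X^p$ is not surjective. Thus Theorem~2(i) needs the complete intersection hypothesis. Taking $n=2p$ shows the same for Corollary~2.

\hd{3.4. Proof of Theorem 3.} We may assume that $x$ is singular and that the coordinates vanish at $x$. Suppose $\Omu^p_{X,x}$ is perfect, and put $q=n-p$. We must show that $X$ is $p$-Du~Bois or $q$-rational at $x$. We use 2.2--2.3 with $r=1$.

Put $\Vt^m:=U^m[y^{-1}]_0\subset\OO_Y$. (This is Saito's microlocal $V$-filtration, also used in \cite{JKSY}.) Let $\JJ$ be the Koszul complex of the $-\dd f/\dd x_i$ over $\OO_Y$, with subcomplexes $\VV^m:=\bigoplus_j\Vt^{m-j}\JJ^{-j}$. Then
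$$\UU':=\UU[y^{-1}]_p=\VV^{p+1}\oplus\epsilon\,\VV^p\ \subset\ \KK_0\otimes_{\OO_Y}\VV^p\ \subset\ \KK_0\otimes_{\OO_Y}\JJ=\KK[y^{-1}]_p=:\KK'.\leqno(3.4.1)$$
The definition of $u$ gives a distinguished triangle
$$L^q[p]\buildrel u\over\to\UU_p\to\UU'\to L^q[p+1].\leqno(3.4.2)$$
Its last morphism factors through $\KK'$, as one sees by comparing with the triangle for $\KK$.

By (3.4.2), $\UU'$ is perfect over $A$. So is $\KK_0\otimes_{\OO_Y}\VV^p$, because $Y$ is smooth. Hence their quotient $\Psi:=\VV^p/\VV^{p+1}$ is perfect. It is a complex of $A$-modules which are killed by $(\dd f)$. Write $f=\sum_ix_ig_i$ with $g_i\in(\dd f)$. Tate's resolution \cite{Ta} of the residue field of $A$ is obtained from the Koszul complex $K(x;A)$ by adjoining a divided power variable whose boundary has coefficients $g_i$. As the $g_i$ kill $\Psi$, we get
$$\Psi\Lo_A\C_x=\textstyle\bigoplus_{j\ge0}K(x;\Psi)[2j].$$
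The left side is bounded, so $K(x;\Psi)$ is acyclic. By Nakayama's lemma $\Psi$ is acyclic. Thus
$$\VV^{p+1}\hookrightarrow\VV^p\quad\hbox{is a quasi-isomorphism.}\leqno(3.4.3)$$

The complex $\JJ\otimes\C_x=\bigwedge(\theta_1,\dots,\theta_d)$ has zero differential. By (3.4.3), the image of $H^\bullet(\VV^m\Lo_{\OO_Y}\C_x)$ in it is the same graded subspace $\Lambda$ for $m=p$ and $m=p+1$. The contractions $\dd/\dd\theta_i$ are morphisms of complexes $\JJ\to\JJ[1]$, and they send $\VV^{p+1}$ into $\VV^p[1]$. So $\Lambda$ is stable under all contractions. Consequently $1\in\Lambda$ or $\Lambda=0$.

If $1\in\Lambda$, then $\Vt^{p+1}=\OO_Y$ at $x$, so $\UU'=\KK'$. Together with Lemma~2.2a this shows that $(\KK/\UU)_p$ is acyclic. By (2.2.3) and Lemma~1.3b, $X$ is $p$-Du~Bois at $x$.

If $\Lambda=0$, then by (3.4.1) the morphism $\UU'\to\KK'$ becomes zero after applying $\Lo_A\C_x$. By (3.4.2), $u\Lo_A\C_x$ is injective on cohomology. The source and target of $u$ are perfect, so $u^\vee\Lo_A\C_x$ is surjective on cohomology. Lemma~2.3 and Lemma~1.3b for $\N=\M_X$ show that $X$ is $q$-rational at $x$. \qed

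\hd{Remark 3.4.} Neither argument proves (4) for every local complete intersection. If the locus of points that are not $p$-mild has positive dimension, then the Euler characteristic of $C_p(\N)$ at one of its generic points is an alternating sum of multiples of the numbers $s_k$ of a transversal slice. Proposition~3.2 does not prevent this sum from vanishing. In 3.4 the Euler relation is used only to pass from the perfectness of $\Psi$ to (3.4.3).

\end{document}
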